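\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\jump}{\vskip 2mm}
\DeclareMathOperator{\Div}{Div}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introproposition}[introtheorem]{Proposition}

\title[An elementary proof of Blanco's theorem]{An elementary proof of Blanco's theorem on topological roots of the Bernstein-Sato polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

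\begin{document}

\begin{abstract}
We give a short proof of Blanco's theorem on the topological roots of the Bernstein-Sato polynomial of a plane curve singularity, together with his bounds for the residue numbers. The curve may be non-reduced. The bounds come from minimizing a quadratic function on the lattice of exceptional divisors, the double roots from the growth of a positive integral, and the remaining roots from the fact that a rational \(1\)-form on \(\mathbb{P}^1\) with three poles has a zero.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\OO = \CC\{x_1, x_2\}\), and let \(C\) be the germ of a plane curve, possibly reducible and non-reduced, given by a non-zero \(f \in \OO\) with \(f(0) = 0\). Write \(\pi : Y \longrightarrow (\CC^2, 0)\) for its minimal log resolution, and
\[ F = \Div(\pi^* f) = \sum_{l \in T} N_l E_l, \qquad K = \Div(\pi^* \dd x) = \sum_{l \in T} (k_l - 1) E_l, \]
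where \(\dd x = \dd x_1 \wedge \dd x_2\). We split \(T = T_e \cup T_s\) into exceptional curves and components of the strict transform. The dual graph \(\Delta\) of \(F\) is a tree, and its vertices in \(T_s\) are called \emph{arrowheads}. We write \(l \sim m\) if \(E_l\) and \(E_m\) are adjacent.

\jump

The local Bernstein-Sato polynomial \(b_f(s)\) is the monic generator of the ideal of polynomials \(b(s)\) for which there is an identity
\begin{equation} \label{eq-functional}
    b(s) f^s = P(s) f^{s+1}, \qquad P(s) \in \OO\langle \partial_1, \partial_2 \rangle[s],
\end{equation}
see \cite{Kas76}. The topological class of \(C\), multiplicities of the branches included, is encoded by \(\Delta\), the numbers \(N_l, k_l\) and the self-intersections, see \cite{Wal04}. It does not determine \(b_f(s)\). A root is \emph{topological} if it is shared by all curves in the class. Blanco \cite{Bla24}, extending work of Loeser \cite{Loe88}, found a large set of topological roots, and deduced the multiplicity part of the Strong Monodromy Conjecture for plane curves. The purpose of this work is to give an elementary proof of his theorem.

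\subsection{Main results}

For a non-zero \(g \in \OO\) and \(l \in T\), let \(v_l(g)\) be the order of \(\pi^* g\) along \(E_l\). The form \(\omega = g \dd x\) gives the candidate roots \(\sigma_l(\omega) = -(k_l + v_l(g))/N_l\). Its \emph{residue numbers} at a fixed exceptional curve \(E_i\) are
\[ \epsilon_j(\omega) = k_j + v_j(g) + N_j \sigma_i(\omega), \qquad j \sim i. \]
The connected components of \(\Delta \setminus \{E_i\}\) will be called the \emph{arms} at \(E_i\), and \(\Delta_j\) denotes the arm containing \(E_j\).

\begin{introtheorem} \label{thm-A}
    Let \(i \in T_e\). For every non-zero form \(\omega\) there is a form \(\omega'\) with \(\sigma_i(\omega') = \sigma_i(\omega)\) and
    \[ -1 \leq \epsilon_j(\omega') \leq 1 \qquad \textnormal{for all } j \sim i, \]
    such that \(\epsilon_j(\omega') = 1\) only if \(\Delta_j\) has no arrowhead, and \(\epsilon_j(\omega') = -1\) only if all arrowheads lie in a single arm.
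\end{introtheorem}

We say that such a form \(\omega'\) is \emph{normalized} at \(E_i\). This is \cite[Thm.~A]{Bla24}, where the equality cases are worded numerically. We translate between the two wordings in Section~\ref{sec-dagger}.

\begin{introtheorem} \label{thm-B}
    Let \(i \in T_e\) and let \(\omega = g \dd x\) satisfy \(v_i(g) < N_i\).
    \begin{enumerate}[label=\roman*)]
        \item If some residue number of \(\omega\) at \(E_i\) is zero, then \(\sigma_i(\omega)\) is a topological root of \(b_f(s)\) of multiplicity \(2\).
        \item If at least three residue numbers of \(\omega\) at \(E_i\) are not integers, then \(\sigma_i(\omega)\) is a topological root of \(b_f(s)\).
    \end{enumerate}
    Among normalized forms, the sets \(\{j \mid \epsilon_j(\omega) = 0\}\) and \(\{j \mid \epsilon_j(\omega) \notin \ZZ\}\) depend only on \(\sigma_i(\omega)\). Finally, for \(l \in T_s\), the numbers \(-a/N_l\), \(a = 1, \dots, N_l\), are topological roots, each of the form \(\sigma_l(\omega')\) for some \(\omega'\).
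\end{introtheorem}

This contains the main theorem \cite[Thm.~B]{Bla24}, which assumes in addition that \(E_i\) has at least three neighbors, that \(\omega\) is normalized and, in ii), that no residue number vanishes. The root in ii) is stated there with multiplicity \(1\). This is to be read as a lower bound, as in \cite[Prop.~6.1]{Bla24}: in Section~\ref{sec-example} we give a curve for which such a root is double because of another divisor.

\jump

Call an edge of \(\Delta\) \emph{separating} if both trees obtained by deleting it contain an arrowhead. We obtain part i) from a statement that does not mention differential forms.

\begin{introproposition} \label{prop-C}
    Assume that \(E_i\), \(i \in T_e\), and \(E_j\) are joined by a separating edge, and let \(e = \gcd(N_i, N_j)\). Then \(\prod_{a=1}^{e} (s + a/e)^2\) divides \(b_f(s)\).
\end{introproposition}

For edges that give a double pole of the topological zeta function, results of this kind are due to Melle-Hern\'andez, Torrelli and Veys \cite{MTV09, MTV10}.

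\subsection{Method and earlier work}

In \cite{Bla24}, Theorem~\ref{thm-A} is proved with Puiseux pairs, semigroups and splice diagrams. Theorem~\ref{thm-B} is then derived from the asymptotics of periods on the Milnor fiber. This uses semi-stable reduction, a theorem of Deligne and Mostow and, for the double roots, relative cycles glued along chains of divisors. None of these tools appears below. Beyond the basic facts on blow-ups and the existence of \eqref{eq-functional}, we quote one result, also used in \cite{Bla24}: in \(n\) variables, the roots of the Bernstein-Sato polynomial have multiplicity at most \(n\) \cite{Sai94}. It serves only to replace ``at least \(2\)'' by ``\(2\)'' in part i).

\jump

Our main step is Proposition~\ref{prop-rounding}. It constructs one divisor that yields the bounds of Theorem~\ref{thm-A} and, in case i), a new form whose largest candidate root on the whole resolution is \(\sigma_i(\omega)\). The double root can then be read from an integral with positive integrand, where no cancellation is possible.

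\jump

Several ingredients have precedents. Divisors of the shape \(\lfloor \alpha F \rfloor - K - G\) come from the theory of jumping numbers on surfaces, where they are treated by local vanishing \cite{ST07, Tuc10}; see \cite{HJ11} for a combinatorial approach. The inequality \(q \geq 0\) in our proof is a numerical version of the usual proof of local vanishing on surfaces, cf.~\cite{Sak84}. The positivity argument is the one used for the log canonical threshold in \cite[Thm.~10.6]{Kol97} and for jumping numbers in \cite{ELSV04}; for multiplicities, see \cite{DLY24} and the work of Adiceam and Marmon discussed there.

\jump

Part ii) rests, as in \cite{Loe88, Bla24}, on the non-exactness of a residue form \cite[Prop.~2.14]{DM86}. For the volume form, Tan \cite{Tan26} passes directly from non-exactness to a root by Green's formula and tube integrals, while relying on \cite{Bla24} for the bounds and the non-exactness. We use the same integration by parts, with a Laurent coefficient in place of the tubes. Our count of zeros and poles is a variant of the Riemann-Hurwitz argument that Esterov \cite{Est26} applies to the norm of a primitive.

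\section{Numerical data of antinef divisors}

Divisors have integer coefficients unless they are called \(\QQ\)-divisors. The total transforms \(\mathcal{E}_1, \dots, \mathcal{E}_n\) of the curves created by the successive blow-ups are a basis of the group of exceptional divisors. They are pairwise orthogonal, and \(\mathcal{E}_p^2 = K \cdot \mathcal{E}_p = -1\). Hence the intersection form on this group is negative definite and unimodular. We also get Artin's inequality
\begin{equation} \label{eq-artin}
    (K + Z) \cdot Z \leq -2 \qquad \textnormal{for every effective exceptional divisor } Z \neq 0,
\end{equation}
because for \(Z = \sum z_p \mathcal{E}_p\) the left-hand side is \(-\sum z_p(z_p + 1)\), and the first non-zero \(z_p\) is positive. For \(l \in T_e\) we have \((K + E_l) \cdot E_l = -2\) and \(F \cdot E_l = 0\).

\subsection{Antinef divisors}

A divisor \(D = \sum_{l \in T} v_l E_l\) is \emph{antinef} if \(v_l \geq 0\) for \(l \in T_s\) and \(D \cdot E_l \leq 0\) for \(l \in T_e\). It is \emph{antinef outside \(E_i\)} if it satisfies these conditions except possibly \(D \cdot E_i \leq 0\). The following lemma is classical.

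\begin{lemma} \label{lemma-antinef}
    The antinef divisors are exactly the divisors \(D_g = \sum_{l \in T} v_l(g) E_l\) with \(0 \neq g \in \OO\). Given an antinef \(D\), one can choose \(g\) with \(D_g = D\) so that \(\Div(\pi^* g) - D\) avoids the points \(E_l \cap E_m\), \(l \sim m\).
\end{lemma}
\begin{proof}
    We have \(\Div(\pi^* g) = D_g + R\), with \(R\) effective and without components in \(F\). Thus \(D_g \cdot E_l = -R \cdot E_l \leq 0\) for \(l \in T_e\). Conversely, given \(D\), take \(-D \cdot E_l\) small disks transversal to \(E_l\) at general points, for each \(l \in T_e\). Let \(g\) be the product of the equations of their images and of \(\prod_{l \in T_s} f_l^{v_l}\), where \(f_l\) is a reduced equation of \(\pi(E_l)\). Then \(D_g - D\) is exceptional and orthogonal to all exceptional curves, so it is zero.
\end{proof}

In the rest of this section we fix \(i \in T_e\) and \(\alpha > 0\) with \(\alpha N_i \in \ZZ\). For \(D = \sum v_l E_l\) and every \(l \in T\), put \(\epsilon_l = \epsilon_l(D) = k_l + v_l - \alpha N_l\), so that
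\begin{equation} \label{eq-W}
    K + D - \alpha F = \sum_{l \in T} (\epsilon_l - 1) E_l.
\end{equation}
The condition \(\sigma_i(g \dd x) = -\alpha\) reads \(\epsilon_i(D_g) = 0\), and then the \(\epsilon_j(D_g)\), \(j \sim i\), are the residue numbers of \(g \dd x\). Intersecting \eqref{eq-W} with \(E_l\) gives the familiar relation
\begin{equation} \label{eq-sum}
    \sum_{m \sim l} (1 - \epsilon_m) = 2 - D \cdot E_l, \qquad \textnormal{if } l \in T_e \textnormal{ and } \epsilon_l = 0.
\end{equation}

\begin{lemma} \label{lemma-separating}
    If \(D\) is antinef and \(\epsilon_i = \epsilon_j = 0\) for some \(j \sim i\), then the edge joining \(E_i\) and \(E_j\) is separating.
\end{lemma}
\begin{proof}
    Suppose that one side \(S\) of the edge has no arrowhead, and write \(\{i, j\} = \{a, b\}\) with \(a \in S\). The intersection numbers of \(\alpha \sum_{l \in S} N_l E_l\) with the exceptional curves lie in \(\{0, \alpha N_a, -\alpha N_b\} \subset \ZZ\). By unimodularity, \(\alpha N_l\) is an integer for all \(l \in S\), and so is \(\epsilon_l\). Consider the effective exceptional divisor
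    \[ Z = \sum_{l \in S} \max(0, 1 - \epsilon_l) E_l. \]
    Its coefficient at \(E_a\) is \(1\), so \(E_b \cdot Z = 1\). By \eqref{eq-W}, the coefficients of \(K + D - \alpha F + Z + E_b\) are non-negative on \(S\), and they vanish on \(E_b\) and on the components of \(Z\). Hence
    \[ 0 \leq (K + D - \alpha F + Z + E_b) \cdot Z \leq (K + Z) \cdot Z + 1, \]
    which contradicts \eqref{eq-artin}.
\end{proof}

\subsection{Rounding the total transform}

\begin{proposition} \label{prop-rounding}
    There is a divisor \(D\), antinef outside \(E_i\), such that
    \begin{enumerate}[label=\alph*)]
        \item \(\epsilon_i = 0\), and \(\epsilon_l \geq 0\) for all \(l \in T\);
        \item \(\epsilon_j \leq 1\) for all \(j \sim i\), with strict inequality if \(\Delta_j\) has an arrowhead.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Let \(\Gamma\) be the smallest subtree of \(\Delta\) containing \(E_i\) and all arrowheads. Let \(G\) be the largest connected reduced divisor containing \(E_i\) whose components \(E_l\) lie in \(\Gamma\) and have \(\alpha N_l \in \ZZ\). The \(\QQ\)-divisor \(\Theta = \alpha F - \lfloor \alpha F \rfloor\) has coefficients in \([0, 1)\), shares no component with \(G\), and has \(\Theta \cdot E_l \in \ZZ\) for \(l \in T_e\). We will take
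    \[ D = \lfloor \alpha F \rfloor - K - G + Z \]
    for a suitable effective exceptional divisor \(Z\).

    \jump

    Put \(q(Z) = \Theta \cdot Z + \frac{1}{2} (K - Z) \cdot Z\). For \(l \in T_e\), adjunction gives
    \begin{align}
        q(Z) - q(Z - E_l) &= (\Theta - Z) \cdot E_l - 1, \label{eq-down} \\
        q(Z + E_l) - q(Z) &= (K + \Theta - Z) \cdot E_l + 1. \label{eq-up}
    \end{align}
    We claim that \(q(Z) \geq 0\) for every effective exceptional \(Z\). If \(Z \neq 0\), write \(Z - \Theta = B - B'\), where \(B, B'\) are effective \(\QQ\)-divisors without common components. Then \(B\) has the same support as \(Z\), and \((\Theta - Z) \cdot B \geq -B^2 > 0\). So the integer \((\Theta - Z) \cdot E_l\) is positive for some component \(E_l\) of \(Z\). The claim follows from \eqref{eq-down} by induction.

    \jump

    Now minimize \(q(Z) + G \cdot Z\) over the effective exceptional divisors that share no component with \(G\). The quadratic part is positive definite, so the set of minimizers is finite and non-empty. Let \(Z\) be a maximal one. Comparison with the zero divisor gives \(G \cdot Z \leq -q(Z) \leq 0\), so \emph{\(Z\) is disjoint from \(G\)}. If \(E_l\) is exceptional and not in \(G\), comparison with \(Z + E_l\) gives, by \eqref{eq-up},
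    \[ 0 < (K + \Theta + G - Z) \cdot E_l + 1 = 1 - D \cdot E_l, \]
    that is, \(D \cdot E_l \leq 0\).

    \jump

    By \eqref{eq-W}, \(1 - \epsilon_l\) is the coefficient of \(E_l\) in \(G + \Theta - Z\). This gives a), and shows that \(\epsilon_l = 0\) on all of \(G\). For \(l \in T_s\) it follows that \(v_l \geq \alpha N_l - 1 > -1\), so \(v_l \geq 0\). Next, let \(E_m\) be adjacent to a component of \(G\). It is not in \(Z\), so \(1 - \epsilon_m \geq 0\). If moreover \(E_m\) lies in \(\Gamma\), then it is a component of \(G\) or of \(\Theta\), so \(1 - \epsilon_m > 0\). This gives b). Finally, an exceptional component \(E_l \neq E_i\) of \(G\) has a neighbor in \(G\) and, not being a leaf of \(\Gamma\), a second neighbor in \(\Gamma\). The sum in \eqref{eq-sum} is then larger than \(1\), and \(D \cdot E_l \leq 0\).
\end{proof}

\begin{corollary} \label{cor-rounding}
    Assume that \(E_i\) and \(E_j\) are joined by a separating edge and that \(\alpha N_j \in \ZZ\). Then the divisor \(D\) of Proposition~\ref{prop-rounding} is antinef and has \(\epsilon_j = 0\). In particular, \(\alpha N_i \geq k_i\).
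\end{corollary}
\begin{proof}
    The number \(\epsilon_j\) is an integer in \([0, 1)\), so it is zero. A second arm has an arrowhead, so the sum in \eqref{eq-sum} for \(l = i\) is larger than \(1\). Hence \(D \cdot E_i \leq 0\). By Lemma~\ref{lemma-antinef}, \(D = D_g\) for some \(g\), and \(\alpha N_i - k_i = v_i(g) \geq 0\).
\end{proof}

\section{Proof of Theorem A}

\subsection{Raising a residue number}

\begin{lemma} \label{lemma-raise}
    Let \(D\) be antinef with \(D \cdot E_i < 0\), and let \(j \sim i\). There is an antinef divisor that has the same coefficients as \(D\) at \(E_i\) and at its neighbors, except that the coefficient at \(E_j\) is larger by one.
\end{lemma}
\begin{proof}
    If \(j \in T_s\), take \(D + E_j\). Otherwise, let \(\gamma, \gamma'\) be disjoint disks transversal to \(E_i\) at general points, and let \(h, h'\) be equations of their images. The exceptional divisors \(D_h\) and \(D_{h'}\) have the same intersection numbers with all exceptional curves, so they are equal. Thus \(\phi = \pi^*(h'/h)\) has divisor \(\gamma' - \gamma\). It is non-constant on \(E_i\), and it has a constant value \(c\) on the compact curve \(E_j\).

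    Let \(A\) be the part of the zero divisor of \(\phi - c\) supported on \(F\). It contains \(E_j\) but not \(E_i\), and \(A \cdot E_l \leq \gamma \cdot E_l\) for all \(l \in T_e\). So \(A\) is antinef outside \(E_i\) and \(A \cdot E_i = 1\). Take \(D + A\).
\end{proof}

Each use of the lemma increases \(D \cdot E_i\) by one.

\begin{proof}[Proof of Theorem~\ref{thm-A}]
    Let \(\omega = g \dd x\) and \(\alpha = -\sigma_i(\omega)\). Let \(D'\) be the divisor of Proposition~\ref{prop-rounding}, and let \(D\) be the coefficientwise minimum of \(D_g\) and \(D'\). If \(D\) has the same coefficient at \(E_l\), \(l \in T_e\), as \(D'' \in \{D_g, D'\}\), then \(D \cdot E_l \leq D'' \cdot E_l\). At \(E_i\) the three coefficients agree, so we may take \(D'' = D_g\). Hence \(D\) is antinef. It has \(\epsilon_i = 0\) and inherits property b).

    As long as \(D \cdot E_i < 0\) and some \(\epsilon_j \leq -1\), \(j \sim i\), raise this \(\epsilon_j\) by Lemma~\ref{lemma-raise}. This preserves b). Suppose that some \(\epsilon_j \leq -1\) remains when the process stops. Then \(D \cdot E_i = 0\), so by \eqref{eq-sum} the non-negative numbers \(1 - \epsilon_m\), \(m \sim i\), add up to \(2\). Therefore \(\epsilon_j = -1\) and all other residue numbers equal \(1\). By b), all arrowheads lie in \(\Delta_j\). In either case, Lemma~\ref{lemma-antinef} turns \(D\) into the required form.
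\end{proof}

\subsection{The equality cases} \label{sec-dagger}

This comparison with \cite{Bla24} is not needed for the proof of Theorem~\ref{thm-B}. Let \(Y_i\) be the surface obtained by performing only the blow-ups needed to create \(E_i\). On \(Y_i\), the curve \(E_i\) meets at most two other exceptional curves, and it is called \emph{satellite} if it meets two. Denote by \(E_{i_1}, E_{i_2}\) the neighbors of \(E_i\) in \(\Delta\) in these directions, when they exist. In \cite[Thm.~A]{Bla24}, the value \(1\) is allowed only for \(j \in \{i_1, i_2\}\) with \(\Delta_j\) free of arrowheads. The value \(-1\) is allowed only if \(E_i\) has at most two neighbors, or if it is satellite with three neighbors and
\begin{equation} \tag{\dag}
    N_l = \lambda v_l(h) \quad \textnormal{for } l = i, i_1, i_2 \textnormal{ and some } \lambda \in \ZZ_{>0}.
\end{equation}
Here \(h\) defines the image of a disk transversal to \(E_i\) at a general point.

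\jump

An arm other than \(\Delta_{i_1}, \Delta_{i_2}\) lies over a point of \(E_i \subset Y_i\) that is on no other exceptional curve. Since \(\pi\) is minimal, the strict transform of \(C\) passes through this point, so the arm has an arrowhead. The two conditions on the value \(1\) therefore agree.

\jump

Now let \(E_i\) have at least three neighbors. If all arrowheads lie in one arm, the other arms must be \(\Delta_{i_1}\) and \(\Delta_{i_2}\), so \(E_i\) is satellite with three neighbors. The strict transform of \(C\) on \(Y_i\) then meets only \(E_i\), say with intersection number \(\lambda\). So \(f\) and \(h^\lambda\) have equal orders along the exceptional curves of \(Y_i\). By minimality these include \(E_{i_1}\) and \(E_{i_2}\), and \((\dag)\) follows. Conversely, assume \((\dag)\), and let \(H\) be the part of \(F - \lambda D_h\) supported on \(\Delta_{i_1} \cup \Delta_{i_2}\). It is orthogonal to all exceptional curves, so \(H = D_g\) for some \(g\) by Lemma~\ref{lemma-antinef}. As \(v_i(g) = 0\), the germ \(g\) is a unit and \(H = 0\). Hence all arrowheads lie in the third arm.

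\section{Proof of Theorem B}

\subsection{Double roots}

\begin{proof}[Proof of Proposition~\ref{prop-C}]
    Let \(\alpha = a/e \in (0, 1]\). By Corollary~\ref{cor-rounding} and Lemma~\ref{lemma-antinef}, there is \(g \in \OO\) such that \(D_g\) has \(\epsilon_i = \epsilon_j = 0\) and all \(\epsilon_l \geq 0\), and such that \(\Div(\pi^* g) = D_g\) near \(E_i \cap E_j\). Let \(\chi \geq 0\) be a smooth function with small compact support, equal to \(1\) near the origin. Let \(P(s)^*\) be the transpose of an operator satisfying \eqref{eq-functional} for \(b_f(s)\). Consider the Lebesgue integrals
    \[ I(s) = \int_{\CC^2} |f|^{2s} |g|^2 \chi, \qquad J(s) = \int_{\CC^2} f |f|^{2s}\, \overline{g}\, P(s)^*(g \chi). \]
    Since \(P(s)\) commutes with antiholomorphic functions, \(b_f(s) |f|^{2s} \overline{g} = P(s)(f |f|^{2s} \overline{g})\). Integration by parts gives \(b_f(s) I(s) = J(s)\) for \(\operatorname{Re} s \gg 0\).

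    \jump

    Put \(\tau = \operatorname{Re} s + \alpha\) and pull both integrals back to \(Y\). In local coordinates with \(E_l = \{y_l = 0\}\), the integrands are bounded, locally uniformly in \(s\), by multiples of
    \[ \prod_l |y_l|^{2 N_l \tau + 2\epsilon_l - 2} \qquad \textnormal{and} \qquad \prod_l |y_l|^{2 N_l \tau + \epsilon_l + k_l + (1 - \alpha) N_l - 2}, \]
    respectively. We have \(\epsilon_l \geq 0\) and \(k_l + (1 - \alpha) N_l > 0\). Hence \(I\) is holomorphic for \(\tau > 0\), and \(J\) is holomorphic on a strictly larger half-plane. Thus \(b_f(s) I(s)\) stays bounded as the real variable \(s\) decreases to \(-\alpha\).

    \jump

    On the other hand, the integrand of \(I\) is non-negative for real \(s\). Keeping only a small polydisk around \(E_i \cap E_j\), we find constants \(c, c', r > 0\) such that
    \[ I(s) \geq c \int_{|y_i|, |y_j| < r} |y_i|^{2 N_i \tau - 2} |y_j|^{2 N_j \tau - 2} \geq \frac{c'}{(s + \alpha)^2} \]
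    for \(0 < s + \alpha < 1\). Therefore \((s + \alpha)^2\) divides \(b_f(s)\).
\end{proof}

\subsection{Three non-integral residue numbers}

\begin{proposition} \label{prop-three}
    Let \(i \in T_e\), and let \(\omega = g \dd x\) have \(v_i(g) < N_i\) and at least three non-integral residue numbers at \(E_i\). Then \(b_f(\sigma_i(\omega)) = 0\).
\end{proposition}
\begin{proof}
    Put \(\alpha = -\sigma_i(\omega)\). The hypotheses depend only on \(\alpha\), since \(\epsilon_j \equiv -\alpha N_j\) modulo \(\ZZ\). By Theorem~\ref{thm-A} we may assume that all residue numbers are at most \(1\). Using Lemmas~\ref{lemma-raise} and~\ref{lemma-antinef}, we then raise one non-integral residue number until \(D_g \cdot E_i = 0\). Now \(\Div(\pi^* g) = D_g\) near \(E_i\), and no residue number is an integer larger than \(1\).

    The multivalued form \(\pi^*(f^{-\alpha} \omega)\) has a simple pole along \(E_i\). Its residue \(\rho\) is a multivalued \(1\)-form on \(E_i \cong \mathbb{P}^1\), of order \(\epsilon_j - 1\) at \(E_i \cap E_j\) and of order \(0\) at all other points. In particular,
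    \begin{equation} \label{eq-no-zero}
        \textnormal{the order of } \rho \textnormal{ is nowhere a positive integer.}
    \end{equation}

    \jump

    Suppose that \(b_f(-\alpha) \neq 0\). Then \eqref{eq-functional} gives \(g f^{-\alpha} = Q f^{1 - \alpha}\) for a differential operator \(Q\). Writing \(Q = g' + \partial_1 Q_1 + \partial_2 Q_2\) with \(g' \in \OO\), we get
    \begin{equation} \label{eq-exact}
        f^{-\alpha} \omega = f^{1 - \alpha} g' \dd x + \dd \eta,
    \end{equation}
    where \(\eta\) is a \(1\)-form with coefficients in \(\OO[1/f] f^{-\alpha}\).

    We expand this identity along \(E_i\). Composing standard charts of the blow-ups that lead to \(E_i\), we get coordinates \((t, z)\) with \(E_i = \{t = 0\}\) and \(x_1, x_2 \in t\, \CC[t, z]\), where \(z\) is an affine coordinate on \(E_i\). Elements of \(\OO\) then expand in \(\CC[z][[t]]\). Let \(f_0(z) t^{N_i}\) be the leading term of \(f\). Since \(\alpha N_i \in \ZZ\), elements of \(\OO[1/f] f^{-\alpha}\) expand in \(f_0^{-\alpha}\, \CC(z)(\!(t)\!)\).

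    Compare the coefficients of \(t^{-1} \dd t \wedge \dd z\) in \eqref{eq-exact}. The left-hand side gives \(\rho\). The form \(f^{1 - \alpha} g' \dd x\) gives nothing, as its order in \(t\) is at least
    \[ (1 - \alpha) N_i + k_i - 1 = N_i - v_i(g) - 1 \geq 0. \]
    If \(\eta = \eta_1 \dd t + \eta_2 \dd z\), then \(\dd \eta = (\partial_t \eta_2 - \partial_z \eta_1)\, \dd t \wedge \dd z\), and \(\partial_t \eta_2\) has no term in \(t^{-1}\). Therefore \(\rho = \dd u\), where \(u \in f_0^{-\alpha}\, \CC(z)\) is the coefficient of \(t^{-1}\) in \(-\eta_1\).

    \jump

    The form \(\dd u / u\) is rational on \(\mathbb{P}^1\), and wherever it is regular, the branches of \(u\) are holomorphic units. So it has a pole at each of the three points where \(\rho\) has non-integral order. Its divisor has degree \(-2\), so it also has a zero. At this zero \(\rho = u \cdot \dd u / u\) is holomorphic and vanishes, contradicting \eqref{eq-no-zero}.
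\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
    Let \(\alpha = -\sigma_i(\omega)\) and assume that \(\epsilon_j(\omega) = 0\). Then \(\alpha N_i\) and \(\alpha N_j\) are integers, and the edge joining \(E_i\) and \(E_j\) is separating by Lemma~\ref{lemma-separating}. If \(\alpha > 1\), Corollary~\ref{cor-rounding} applied to \(\alpha - 1\) gives \((\alpha - 1) N_i \geq k_i\). This says \(v_i(g) \geq N_i\), which is excluded. So \(\alpha \leq 1\), and \((s + \alpha)^2\) divides \(b_f(s)\) by Proposition~\ref{prop-C}. The multiplicity is exactly \(2\) by \cite{Sai94}. In case ii), the root is given by Proposition~\ref{prop-three}.

    These roots are topological. Indeed, the hypotheses involve \(g\) only through \(D_g\), and by Lemma~\ref{lemma-antinef} the same coefficients \((v_l(g))_{l \in T}\) are realized on the resolution of every curve in the topological class.

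    \jump

    Let \(\omega, \omega'\) be normalized with \(\sigma_i(\omega) = \sigma_i(\omega')\). Their residue numbers are congruent modulo \(\ZZ\), so the same ones are non-integral. If \(\epsilon_j(\omega) = 0\), then \(\Delta_j\) and a second arm have arrowheads, by Lemma~\ref{lemma-separating}. This rules out \(\epsilon_j(\omega') = \pm 1\), so \(\epsilon_j(\omega') = 0\).

    \jump

    Finally, let \(l \in T_s\) and \(1 \leq a \leq N_l\). Near a general point of the branch \(\pi(E_l)\) we have \(f = y^{N_l}\) for a local coordinate \(y\). At \(s = -a/N_l\), equation \eqref{eq-functional} says that \(b_f(-a/N_l)\, y^{-a}\) is holomorphic. Hence \(-a/N_l = \sigma_l(f_l^{a-1} \dd x)\) is a root, for every curve in the class.
\end{proof}

\section{An example} \label{sec-example}

The hypotheses of \cite[Thm.~B, ii)]{Bla24} do not force the root to be simple. Let
\[ f = x_1^2 (x_1 + x_2)(x_2^3 - x_1^9). \]
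The exceptional curves form a chain \(E_1, E_2, E_3\), with \(v_l(x_1) = 1\) and \(v_l(x_2) = l\), and with numerical data \((N_l, k_l) = (6, 2), (9, 3), (12, 4)\). The two lines meet \(E_1\), and the other three branches meet \(E_3\). The form \(\omega = x_1^2 \dd x\) has \(v_3(x_1^2) = 2 < 12\) and \(\sigma_3(\omega) = -1/2\). Its four residue numbers at \(E_3\) are all equal to \(1/2\), so it is normalized and none of them is an integer. However, the edge joining \(E_1\) to the strict transform of \(\{x_1 = 0\}\) is separating, and \(\gcd(6, 2) = 2\). By Proposition~\ref{prop-C}, \(-1/2\) is a double root of \(b_f(s)\).

\end{document}
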